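\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Automorphisms of Enriques surfaces]{The automorphism groups of the Enriques surfaces in characteristic 2 covered by the supersingular K3 surface with Artin invariant 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

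\begin{abstract}
We prove that the group of semi-symplectic automorphisms of a classical Enriques surface in characteristic 2 with normal canonical cover depends only on that cover. We then determine the automorphism groups and the isomorphism classes of all Enriques surfaces covered by the supersingular $K3$ surface with Artin invariant 1. This settles a conjecture of Katsura and Kond\=o: it holds for the ten Cremona involutions and fails for the finite group.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The ground field $k$ is algebraically closed of characteristic 2. The aim of this paper is to understand how the automorphism group varies among Enriques surfaces with the same canonical cover, and to compute it when the cover is birational to the supersingular $K3$ surface with Artin invariant 1.

By Bombieri and Mumford \cite{BM}, a classical or supersingular Enriques surface $X$ has a canonical purely inseparable double cover $Z\to X$. The surface $Z$ does not determine $X$. If $Z$ is normal, it carries a 2-dimensional space of vector fields, and the quotients by these form a pencil of Enriques surfaces (Ekedahl, Hyland and Shepherd-Barron \cite{EHS}, Schr\"oer \cite{S}, Matsumoto \cite{Ma}). Katsura and Kond\=o \cite{KK1} wrote down such a pencil
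$$X_{a,b}\qquad (a+b=ab,\ a^3\neq 1),$$
for which $Z$ has twelve nodes and its resolution is the supersingular $K3$ surface $Y$ with Artin invariant 1. The member $X_{0,0}$ is supersingular and the others are classical. They conjectured that ten Cremona involutions of $Y$ and a group $\mathfrak{S}_6\cdot{\bf Z}/2{\bf Z}$ descend to $X_{a,b}$, which would describe $\Aut(X_{a,b})$ up to finite groups. Later Kond\=o \cite{Ko} proved that the Enriques surfaces covered by $Y$ fall into three pencils: this one, called MI, a second one called MII, and the pencil of type VII, whose members have automorphism group $\mathfrak{S}_5$ (\cite{KK2}, \cite{KKM}).

Our first result holds for every normal surface $Z$ which is the canonical cover of a classical Enriques surface. Following Mukai and Ohashi \cite{MO}, call an automorphism of $X$ semi-symplectic if it acts trivially on ${\rm H}^0(X,2K_X)$. We show that all classical members of the pencil have the same semi-symplectic automorphism group, and that this group has finite index in $\Aut(Z)$. When $Z$ has twelve nodes, which is the general case, the index is at most 12, and the whole of $\Aut(Z)$ descends to the supersingular member (Theorem \ref{pencil}).

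Our second result is the exact automorphism group for the types MI and MII (Theorems \ref{MI} and \ref{MII}). Together with the known last row it gives the following complete list.
$$
\begin{array}{ll|l}
\mbox{type} & & \Aut(X)\\ \hline
{\rm MI} & \mbox{classical} & ({\bf Z}/2{\bf Z})^{*10}\rtimes \mathfrak{A}_6\\
{\rm MI} & \mbox{supersingular} & ({\bf Z}/2{\bf Z})^{*10}\rtimes M_{10}\\
{\rm MII} & \mbox{classical} & N_{12}\rtimes (({\bf Z}/2{\bf Z})^4\rtimes\mathfrak{S}_3)\\
{\rm VII} & \mbox{classical or supersingular} & \mathfrak{S}_5
\end{array}
$$
Here $({\bf Z}/2{\bf Z})^{*10}$ is the free product of ten groups of order 2, the Mathieu group $M_{10}$ is the non-split extension of ${\bf Z}/2{\bf Z}$ by the alternating group $\mathfrak{A}_6$, and $N_{12}$ is a Coxeter group on twelve generators described in Section \ref{s6}. In particular the ten Cremona involutions always descend, but $\mathfrak{S}_6$ acts faithfully on no $X_{a,b}$ (Corollary \ref{conj}). We also find all isomorphisms between members. For example, with $c=ab$, the surface $X_{a',b'}$ is isomorphic to $X_{a,b}$ exactly when $a'b'=c$ or $a'b'=c/(c+1)$.

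The proofs rest on the action of $\Aut(Z)$ on the affine line of vector fields $D\neq0$ with $D^2=D$. The linear part of this action is the character of the 2-form, and each node of $Z$ marks a point of the line. The group $\Aut(Z)$ itself is obtained from Dolgachev and Kond\=o's generators of $\Aut(Y)$ \cite{DK}, by an argument with a fundamental polyhedron in the manner of Vinberg \cite{V2} and Borcherds \cite{B}.

These results stop short of a description of the automorphism groups of all Enriques surfaces in characteristic 2. For Artin invariant greater than 1 we only reduce the problem to the $K3$ surface, and we do not treat non-normal covers.

\section{Preliminaries}\label{s2}

Let $Z$ be a normal surface and $D$ a derivation of $\calO_Z$. We say that $D$ fixes a closed point $w$ if $D(\calO_{Z,w})$ lies in the maximal ideal. In that case $D$ preserves the maximal ideal, so it extends to the blowing-up of $w$. If $D\neq0$ is 2-closed, we write $Z^D$ for the quotient. The map $Z\to Z^D$ is purely inseparable of degree 2. A node is a rational double point of type $A_1$. It is resolved by one blowing-up.

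We use the following facts. They are due to \cite{EHS}, \cite{S} and \cite{Ma}, and all of them can be found in \cite[\S1 and \S3.2]{Ma}.

\begin{prop}\label{known}
Let $Z$ be a normal surface which is the canonical cover of a classical Enriques surface.
\begin{itemize}
\item[$({\rm i})$] The singularities of $Z$ are $12A_1$, $8A_1+D_4^0$, $6A_1+D_6^0$ or $5A_1+E_7^0$, and the minimal resolution $Y$ is a $K3$ surface.
\item[$({\rm ii})$] The tangent sheaf $T_Z$ is free. The space $\frakg={\rm H}^0(Z,T_Z)$ has a basis $D_0,D_1$ with
$$D_0^2=0,\qquad D_1^2=D_1,\qquad [D_1,D_0]=D_0.$$
\item[$({\rm iii})$] The elements of $\frakg$ which fix a given singular point $w$ form a line. This line differs from $kD_0$ if and only if $w$ is a node. An element of $\frakg$ outside these lines has no fixed point.
\item[$({\rm iv})$] The Enriques surfaces with canonical cover $Z$ are the quotients $Z^D$, where $D\in\frakg$ has no fixed point. Such a quotient is supersingular if $D\in kD_0$, and classical otherwise.
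\end{itemize}
\end{prop}

The Picard number of $Y$ is 22, since an Enriques surface has Picard number 10 and there are twelve exceptional curves. We regard $\Aut(Z)$ as the subgroup of $\Aut(Y)$ which preserves the set of exceptional curves. Let $\eta$ be a nonzero regular 2-form on $Y$, and define
$$\chi:\Aut(Y)\longrightarrow k^*,\qquad \varphi^*\eta=\chi(\varphi)\eta.$$
Since the characteristic is 2, the character $\chi$ is trivial on involutions. The next lemma is well known.

\begin{lemma}\label{finite}
The image of $\chi$ is a finite cyclic group of odd order.
\end{lemma}
\begin{proof}
Let $W(k)$ be the ring of Witt vectors. The module $M={\rm H}^2_{\rm cris}(Y/W(k))$ is free of rank 22, and $M/2M={\rm H}^2_{\rm dR}(Y)$ contains $k\eta$ (Deligne \cite{De}). As $\NS(Y)$ is non-degenerate of rank 22, we have $2^mM\subset \NS(Y)\otimes W(k)\subset M$ for some $m$. An automorphism which is trivial on the finite group $\NS(Y)/2^{m+1}\NS(Y)$ is therefore trivial on $M/2M$. So the image of $\chi$ is a finite subgroup of $k^*$.
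\end{proof}

We also recall a standard fact on reflection groups (see Vinberg \cite{V1}). Let $\calP$ be a polyhedron in a hyperbolic space whose dihedral angles are of the form $\pi/m$, and let $W$ be generated by the reflections in its walls. Then $W$ is a Coxeter group on these generators. The product of two generators has order $m$ if their walls meet at the angle $\pi/m$, and has infinite order if their walls do not meet. Moreover, if $x\in\calP$, $w\in W$ and $w(x)\in\calP$, then $w$ is a product of reflections in walls through $x$.

\section{A pencil of Enriques surfaces}\label{s3}

In this section $Z$ is as in Proposition \ref{known}. For $\lambda,\mu\in k$ we have
\begin{equation}\label{square}
(\lambda D_1+\mu D_0)^2=\lambda(\lambda D_1+\mu D_0).
\end{equation}
Hence $kD_0$ is the set of elements of square zero, and
$${\bf A}=\{D\in\frakg \mid D\neq 0,\ D^2=D\}=D_1+kD_0$$
is an affine line. For a node $w$, let $D_w$ be the unique element of ${\bf A}$ which fixes $w$, and put
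$$B=\{D_w\mid w \mbox{ is a node of } Z\}.$$
This set is finite and non-empty. The classical Enriques surfaces with canonical cover $Z$ are the $Z^D$ with $D\in{\bf A}\setminus B$.

The group $\Aut(Z)$ acts on $\frakg$ by $D\mapsto\varphi_*D$. It preserves $kD_0$ and acts on ${\bf A}$ by affine transformations, with $\varphi_*D_w=D_{\varphi(w)}$. We denote by $\Aut_0(Z)$ the kernel of the action on ${\bf A}$, and by $G$ its image.

\begin{lemma}\label{linear}
The linear part of the action of $\varphi$ on ${\bf A}$ is $\chi(\varphi)$. In particular, an involution of $Z$ which fixes a node belongs to $\Aut_0(Z)$.
\end{lemma}
\begin{proof}
Since $D_0,D_1$ is a basis of $T_Z$, the function $\eta(D_1,D_0)$ is a nonzero constant. Write $\varphi_*D_0=\lambda D_0$ and $\varphi_*D_1=D_1+\mu D_0$. Then
$$\lambda\,\eta(D_1,D_0)=\eta(\varphi_*D_1,\varphi_*D_0)=(\varphi^*\eta)(D_1,D_0)=\chi(\varphi)\,\eta(D_1,D_0).$$
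Thus $\lambda=\chi(\varphi)$. An involution therefore acts by a translation. If it fixes a node $w$, this translation fixes $D_w$ and is trivial.
\end{proof}

\begin{lemma}\label{two}
If $Z$ has twelve nodes, then $B$ has at least two elements.
\end{lemma}
\begin{proof}
Otherwise one nonzero derivation fixes all singular points of $Z$. It extends to their blowing-up, which is $Y$. But a $K3$ surface has no nonzero regular vector field, by Rudakov and Shafarevich \cite{RS}.
\end{proof}

\begin{lemma}\label{lift}
Let $D,D'\in\frakg$ have no fixed points. The isomorphisms $Z^D\to Z^{D'}$ correspond bijectively to the $\varphi\in\Aut(Z)$ with $\varphi_*(kD)=kD'$.
\end{lemma}
\begin{proof}
Such a $\varphi$ induces an isomorphism of the quotients. Conversely, an isomorphism of Enriques surfaces lifts to an isomorphism $\varphi$ of their canonical covers. The lift is unique, because $Z$ is reduced and the cover is purely inseparable. The derivations $\varphi_*D$ and $D'$ have the same field of constants, so $\varphi_*D=fD'$ for a rational function $f$. As $T_Z=\frakg\otimes\calO_Z$, the function $f$ is constant.
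\end{proof}

From now on we regard $\Aut(Z^D)$ as a subgroup of $\Aut(Z)$.

\begin{lemma}\label{bicanonical}
Let $D\in{\bf A}\setminus B$ and $X=Z^D$. Then $\varphi\in\Aut(X)$ acts on ${\rm H}^0(X,2K_X)$ by $\chi(\varphi)^2$.
\end{lemma}
\begin{proof}
Let $\pi:Z\to X$ be the quotient map, and let $\pi_*\calO_Z=\calO_X\oplus L$ be the decomposition into eigenspaces of $D$. Multiplication identifies $L^{\otimes2}$ with $\calO_X$. Since $\varphi_*D=D$, these data are preserved by $\varphi$. By duality for $\pi$ and the vanishing of ${\rm H}^0(X,K_X)$, we have ${\rm H}^0(Z,\omega_Z)=\Hom(L,\omega_X)$. Taking tensor squares, we get an equivariant isomorphism of lines
$$(k\eta)^{\otimes2}\cong\Hom(L^{\otimes2},\omega_X^{\otimes2})={\rm H}^0(X,2K_X).\qedhere$$
\end{proof}

\begin{theorem}\label{pencil}
Let $Z$ be a normal surface which is the canonical cover of a classical Enriques surface.
\begin{itemize}
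\item[$({\rm i})$] The group $G=\Aut(Z)/\Aut_0(Z)$ is finite. For $D,D'\in{\bf A}\setminus B$, the surfaces $Z^D$ and $Z^{D'}$ are isomorphic if and only if $D$ and $D'$ lie in the same $G$-orbit.
\item[$({\rm ii})$] For every $D\in{\bf A}\setminus B$, the group of semi-symplectic automorphisms of $Z^D$ is $\Aut_0(Z)$.
\item[$({\rm iii})$] For such $D$, the quotient $\Aut(Z^D)/\Aut_0(Z)$ is cyclic of odd order. It is trivial except on at most one $G$-orbit.
\item[$({\rm iv})$] If $Z$ has twelve nodes, then the supersingular Enriques surface $Z^{D_0}$ has automorphism group $\Aut(Z)$, and $|G|\leq 12$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $T\subset G$ be the subgroup of translations. It acts freely on $B$, so it is a finite elementary abelian 2-group. By Lemmas \ref{finite} and \ref{linear}, the quotient $G/T$ is cyclic of odd order $n$. Together with Lemma \ref{lift}, this gives (i).

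By Lemma \ref{lift}, the group $\Aut(Z^D)$ is the stabilizer of $D\in{\bf A}$. An affine transformation with a fixed point is trivial exactly when its linear part is 1. Now (ii) follows from Lemmas \ref{linear} and \ref{bicanonical}, since $\chi(\varphi)^2=1$ implies $\chi(\varphi)=1$.

The quotient in (iii) is the stabilizer of $D$ in $G$, which embeds in $G/T$. If $n=1$, there is nothing more to prove. Assume $n>1$, and choose $g\in G$ which generates $G/T$. Then $g$ has a unique fixed point $D^*\in{\bf A}$, and it has order $n$. Each of the $|T|$ points of the orbit $G\cdot D^*=T\cdot D^*$ is fixed by $n-1$ nontrivial elements, and a nontrivial element fixes at most one point. This accounts for all $|T|(n-1)$ elements of $G\setminus T$. So all other points have trivial stabilizer, which proves (iii).

Finally assume that $Z$ has twelve nodes. By Proposition \ref{known}, the derivation $D_0$ has no fixed point. As $kD_0$ is invariant, Lemma \ref{lift} gives $\Aut(Z^{D_0})=\Aut(Z)$. If some point of $B$ has trivial stabilizer in $G$, then $|G|\leq|B|\leq12$. Otherwise $n>1$ and $B=T\cdot D^*$. The fibers of the equivariant map $w\mapsto D_w$ then have equal size, so $|T|$ divides 12. By Lemma \ref{two}, we have $|T|=2$ or $4$. Conjugation by $g$ multiplies translations by a primitive $n$-th root of unity, so $n$ divides $|T|-1$. Hence $|T|=4$, $n=3$ and $|G|=12$.
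\end{proof}

\section{Contractions of the $K3$ surface with Artin invariant 1}\label{s4}

From here on, $Y$ is the supersingular $K3$ surface with Artin invariant 1. We recall its description from \cite{DK} (see also \cite[\S5]{KK1} and \cite[\S2]{Ko}). It is the minimal resolution of the inseparable double plane with affine equation
\begin{equation}\label{sextic}
w^2=x^4y+xy^4+xy.
\end{equation}
It contains the family $\calA$ of 21 disjoint nonsingular rational curves $C_P$ over the points $P$ of ${\bf P}^2({\bf F}_4)$, and the family $\calB$ of 21 disjoint nonsingular rational curves $C_L$ over the lines $L$. We have $\la C_P,C_L\ra=1$ if $P\in L$, and $0$ otherwise. These 42 curves span $\NS(Y)\otimes{\bf Q}$. The pullback $\ell$ of the class of a line satisfies $\ell^2=2$, $\la\ell,C_P\ra=0$ and $\la\ell,C_L\ra=1$.

A hyperoval is a set $O$ of six points of ${\bf P}^2({\bf F}_4)$, no three of which are collinear. There are 168 hyperovals. Four points in general position lie in exactly one of them, so $\PGL(3,{\bf F}_4)$ permutes them transitively. Fifteen lines meet $O$ in two points. The other six are disjoint from $O$ and are called external. Each point outside $O$ lies on exactly two external lines. Put
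$$r_O=2\ell-\sum_{P\in O}C_P,\qquad \Sigma_O=\{C_P\mid P\in O\}\cup\{C_L\mid L\cap O=\emptyset\}.$$
Then $r_O^2=-4$. For $C\in\calA\cup\calB$ and $O'\neq O$ we have
\begin{equation}\label{products}
\la r_O,C\ra=\begin{cases}2 & (C\in\Sigma_O)\\ 0 & (C\notin\Sigma_O),\end{cases}
\qquad
\la r_O,r_{O'}\ra=8-2\,|O\cap O'|\geq2.
\end{equation}

\begin{prop}[Dolgachev-Kond\=o \cite{DK}]\label{DK}
The reflection $x\mapsto x+\frac12\la x,r_O\ra r_O$ is induced by an involution $s_O$ of $Y$, called a Cremona involution. The group $\Aut(Y)$ is generated by the $168$ involutions $s_O$ and by a group $H=\PGL(3,{\bf F}_4)\cdot{\bf Z}/2{\bf Z}$. The group $H$ permutes the $42$ curves, and its elements outside $\PGL(3,{\bf F}_4)$ interchange $\calA$ and $\calB$.
\end{prop}

An automorphism acting trivially on $\NS(Y)$ induces a projective transformation fixing ${\bf P}^2({\bf F}_4)$ pointwise, so it is the identity. We may therefore identify automorphisms with isometries of $\NS(Y)$.

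The external lines of a hyperoval form a hyperoval in the dual plane. Hence $H$ permutes the sets $\Sigma_O$, and by (\ref{products}) it permutes the vectors $r_O$. So the group $N$ generated by the $s_O$ is normal, and $\Aut(Y)=NH$.

\begin{lemma}\label{det}
On $\PGL(3,{\bf F}_4)$ we have $\chi=\det^{-1}$. Every involution in $H\setminus\PGL(3,{\bf F}_4)$ acts on the points and lines as the polarity of a Hermitian form.
\end{lemma}
\begin{proof}
In the coordinates (\ref{sextic}), we can take $\eta=dx\wedge dw/(x^4+x)$. For $\lambda\in{\bf F}_4^*$, the automorphism $(x,y,w)\mapsto(\lambda x,y,\lambda^2w)$ multiplies $\eta$ by $\lambda^2=\lambda^{-1}$. Since the kernel of $\det$ is the simple group ${\rm PSL}(3,{\bf F}_4)$, the first assertion follows.

An element $\tau\in H\setminus\PGL(3,{\bf F}_4)$ induces a correlation of the plane. It is given by a form which is sesquilinear with respect to an automorphism $\theta$ of ${\bf F}_4$. For $g\in\PGL(3,{\bf F}_4)$ we then have $\det(\tau g\tau^{-1})=\theta(\det g)^{-1}$. As $\chi$ is invariant under conjugation, $\theta$ is nontrivial. If $\tau$ is an involution, the form is reflexive, and hence proportional to a Hermitian form.
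\end{proof}

Let $\Sigma\subset\calA\cup\calB$ be a set of curves with negative definite intersection matrix, and let $Z_\Sigma$ be the surface obtained by contracting them. We denote by $H_\Sigma$ the stabilizer of $\Sigma$ in $H$. We denote by $N_\Sigma$ the group generated by those $s_O$ for which $r_O$ is orthogonal to $\Sigma$. It preserves each curve of $\Sigma$.

\begin{prop}\label{face}
We have $\Aut(Z_\Sigma)=N_\Sigma\rtimes H_\Sigma$. The group $N_\Sigma$ is a Coxeter group on the given generators. The order of $s_Os_{O'}$ is $3$ if $\la r_O,r_{O'}\ra=2$, and is infinite if $\la r_O,r_{O'}\ra\geq4$.
\end{prop}
\begin{proof}
Let $h$ be the sum of the 42 curves. It has degree 3 on each of them, and they span $\NS(Y)\otimes{\bf Q}$, so $h$ is ample. By (\ref{products}), we have $\la h,r_O\ra=24$. Let $\calP$ be the part of the positive cone on which the 42 curves and the 168 vectors $r_O$ are non-negative. It contains $h$ in its interior. By (\ref{products}), its dihedral angles are $\pi/2$, $\pi/3$ and $\pi/4$. (This is the polyhedron of \cite{B} and \cite{DK}.) The fact recalled in Section \ref{s2} gives the presentation of $N_\Sigma$. It also gives $N\cap H=\{1\}$, because $H$ fixes $h$. Since $H_\Sigma$ normalizes $N_\Sigma$, it remains to show that every $g\in\Aut(Z_\Sigma)$ lies in $N_\Sigma H_\Sigma$.

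Let
$$x=h+\sum_{E\in\Sigma}m_EE\qquad(m_E\in{\bf Q})$$
be the orthogonal projection of $h$ to $\Sigma^\perp$. The inverse of a Cartan matrix has non-negative entries, so $m_E\geq0$. Hence $x$ is nef and lies in $\calP$, and the walls of $\calP$ through $x$ are exactly those given by $\Sigma$.

After multiplying $g$ on the left by an element of $N_\Sigma$, we may assume that $y=g(x)$ has the smallest value of $\la y,h\ra$ in its $N_\Sigma$-orbit. The class $y$ is nef and orthogonal to $\Sigma$. We claim that $y\in\calP$. It suffices to show that $\la y,r_O\ra\geq0$ for all $O$. If $r_O$ is orthogonal to $\Sigma$, this follows from minimality, since
$$\la s_O(y),h\ra=\la y,h\ra+12\la y,r_O\ra.$$
Otherwise $\la r_O,E\ra=2$ for some $E\in\Sigma$. Then $E+r_O=s_O(E)$ is the class of a curve, and
$$\la y,r_O\ra=\la y,E+r_O\ra\geq0.$$
This proves the claim.

Write $g=n\gamma$ with $n\in N$ and $\gamma\in H$. Both $\gamma(x)$ and $n(\gamma(x))=y$ lie in $\calP$. So $n$ is a product of reflections in walls through $\gamma(x)$. In other words, $n$ belongs to the Weyl group of the root system with basis $\gamma(\Sigma)$. Being an automorphism of $Y$, it sends positive roots to positive roots. Hence $n=1$ and $g\in H_\Sigma$.
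\end{proof}

\section{Enriques surfaces of type MI}\label{s5}

We recall the construction of \cite[\S4]{KK1}. The surface $Y$ is birational to
$$y^2+y+x^3+t^2x(y^2+y+1)=0.$$
Put $c=ab=a+b$. The condition $a^3\neq1$ means $c\neq1$. The vector field which defines $X_{a,b}$ is
$$\delta_c=(t^2+ct+c)\frac{\partial}{\partial t}+\frac{1+t^2x}{t+1}\frac{\partial}{\partial x}.$$
It depends only on $c$, and we write $X_c=X_{a,b}$. We need three facts from \cite[\S\S4--6]{KK1}.
\begin{itemize}
\item[$({\rm a})$] There is a hyperoval $O$ such that, for every $c\neq1$, the divisor of $\delta_c$ is minus the sum of the twelve curves of $\Sigma=\Sigma_O$.
\item[$({\rm b})$] The surface $X_c$ is obtained from $Y^{\delta_c}$ by contracting the images of these curves. It is an Enriques surface, supersingular for $c=0$ and classical otherwise.
\item[$({\rm c})$] Exactly ten of the vectors $r_{O'}$ are orthogonal to $\Sigma$. Any two of them have product 4.
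\end{itemize}
Put $Z=Z_\Sigma$. It has twelve nodes, $X_c=Z^{\delta_c}$, and $Z$ is the canonical cover of $X_c$ (see also \cite[\S3.1]{Ko}). By (c) and Proposition \ref{face},
\begin{equation}\label{AutZ}
\Aut(Z)=N_\Sigma\rtimes H_\Sigma,\qquad N_\Sigma\cong({\bf Z}/2{\bf Z})^{*10}.
\end{equation}

\begin{lemma}\label{M10}
We have $H_\Sigma\cap\PGL(3,{\bf F}_4)\cong\mathfrak{A}_6$ and $H_\Sigma\cong M_{10}$.
\end{lemma}
\begin{proof}
The stabilizer of $O$ in $\PGL(3,{\bf F}_4)$ has order $60480/168=360$ and acts faithfully on $O$, so it is $\mathfrak{A}_6$. Since $H$ permutes the 168 sets $\Sigma_{O'}$ transitively, $H_\Sigma$ has order 720. A group containing $\mathfrak{A}_6$ with index 2 is one of
$$\mathfrak{A}_6\times{\bf Z}/2{\bf Z},\quad \mathfrak{S}_6,\quad \PGL(2,{\bf F}_9),\quad M_{10},$$
and the first three have an involution outside $\mathfrak{A}_6$.

Suppose that $H_\Sigma$ has such an involution. By Lemma \ref{det}, there is a Hermitian form for which the polar of each point of $O$ is an external line. So the six points of $O$ are non-isotropic, and no two of them are orthogonal. On the other hand, a Hermitian form on ${\bf F}_4^3$ has twelve non-isotropic points. The polar of such a point contains exactly two others, and these are orthogonal to each other. The twelve points thus split into four orthogonal triples. Two points of $O$ lie in the same triple, a contradiction.
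\end{proof}

\begin{lemma}\label{coordinate}
There is an affine coordinate $u$ on ${\bf A}$ such that $B=\{0,1\}$, and such that the classical surface $X_c$ corresponds to $u=1/c$.
\end{lemma}
\begin{proof}
Let $c\neq1$. By (a), the field $\delta_c$ is regular on the smooth locus of $Z$, so it belongs to $\frakg$. It has a pole along every exceptional curve, so it fixes no node. Write $\delta_c=\delta_0+c\,\delta_\infty$, where $\delta_\infty=(t+1)\partial/\partial t$. Then $\delta_0,\delta_\infty$ is a basis of $\frakg$. By (\ref{square}), $\delta_c^2$ is a constant multiple of $\delta_c$. Since $\delta_c^2(t)=c\,\delta_c(t)$, we get $\delta_c^2=c\,\delta_c$. Hence $\delta_\infty+c^{-1}\delta_0\in{\bf A}\setminus B$ for all $c\neq0,1$. It follows that
$${\bf A}=\{\delta_\infty+u\,\delta_0\mid u\in k\}$$
and $B\subset\{0,1\}$. Equality holds by Lemma \ref{two}.
\end{proof}

\begin{theorem}\label{MI}
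Let $c,c'\in k\setminus\{1\}$.
\begin{itemize}
\item[$({\rm i})$] If $c\neq0$, then $\Aut(X_c)\cong({\bf Z}/2{\bf Z})^{*10}\rtimes\mathfrak{A}_6$.
\item[$({\rm ii})$] $\Aut(X_0)\cong({\bf Z}/2{\bf Z})^{*10}\rtimes M_{10}$.
\item[$({\rm iii})$] $X_c\cong X_{c'}$ if and only if $c'=c$ or $c'=c/(c+1)$.
\end{itemize}
In $({\rm i})$ and $({\rm ii})$, the free product is generated by the ten Cremona involutions.
\end{theorem}
\begin{proof}
Assertion (ii) follows from Theorem \ref{pencil} (iv), the equation (\ref{AutZ}) and Lemma \ref{M10}.

The ten Cremona involutions fix every node, so $N_\Sigma\subset\Aut_0(Z)$ by Lemma \ref{linear}. The group $\mathfrak{A}_6$ is perfect and $G$ is solvable, so $\mathfrak{A}_6\subset\Aut_0(Z)$. Therefore $|G|\leq2$. Now $\mathfrak{A}_6$ is transitive on $\Sigma\cap\calA$, and the other elements of $M_{10}$ interchange $\Sigma\cap\calA$ and $\Sigma\cap\calB$. So $\Aut(Z)$ is transitive on the nodes, and $G$ is transitive on $B=\{0,1\}$. We conclude that $G$ is generated by $u\mapsto u+1$, and that
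$$\Aut_0(Z)=N_\Sigma\rtimes\mathfrak{A}_6.$$
As $G$ acts freely on ${\bf A}$, Lemma \ref{lift} gives (i). For $c,c'\neq0$, Theorem \ref{pencil} (i) shows that $X_c\cong X_{c'}$ exactly when $1/c'=1/c$ or $1/c'=1/c+1$. Since $X_0$ is the only supersingular member, (iii) follows.
\end{proof}

The conjecture in \cite[\S7]{KK1} asks that the ten Cremona involutions and a group $\mathfrak{S}_6\cdot{\bf Z}/2{\bf Z}$ descend to automorphisms of $X_c$. We can now answer it.

\begin{corollary}\label{conj}
The ten Cremona involutions descend to every $X_c$. No $\Aut(X_c)$ contains a subgroup isomorphic to $\mathfrak{S}_6$.
\end{corollary}
\begin{proof}
Only the second assertion needs a proof. A finite subgroup of $({\bf Z}/2{\bf Z})^{*10}$ has order at most 2, and $\mathfrak{S}_6$ has no normal subgroup of order 2. So a subgroup $\mathfrak{S}_6$ of $\Aut(X_c)$ would embed in $M_{10}$. These two groups have the same order and are not isomorphic.
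\end{proof}

\begin{remark}
The group $\mathfrak{S}_6\cdot{\bf Z}/2{\bf Z}$ is the symmetry group of the graph of forty $(-2)$-vectors found in \cite{KK1}. It is cut down to $\mathfrak{A}_6$ in two steps, for different reasons. The odd permutations of $O$ come from semilinear collineations, which do not act on $Y$ over $k$. The elements of $M_{10}\setminus\mathfrak{A}_6$ do act on $Y$, but they carry $X_c$ to $X_{c/(c+1)}$. The description of $\Aut(X_c)$ up to finite groups, which \cite{KK1} deduces from the conjecture, is correct by Theorem \ref{MI}.
\end{remark}

\section{Enriques surfaces of types MII and VII}\label{s6}

We use the affine coordinates $x,y$ of (\ref{sextic}). Let $L_\infty$ be the line at infinity. Let $P_1,P_2$ be its points on the two coordinate axes, and $P_3,P_4,P_5$ its other ${\bf F}_4$-rational points. Let $\Sigma$ consist of
$$C_{L_\infty},\quad C_{P_3},\quad C_{P_4},\quad C_{P_5}$$
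and of the eight curves over the lines $x=\mu$ and $y=\mu$, where $\mu\in{\bf F}_4$. Then $Z=Z_\Sigma$ has a singular point of type $D_4$ and eight nodes. It is the canonical cover of the Enriques surfaces of type MII (Kond\=o \cite[\S3]{Ko}). By Proposition \ref{known}, they are all classical.

Let $N_{12}$ be the Coxeter group with generators $s_{\lambda,\mu}$, where $\lambda\in{\bf F}_4^*$ and $\mu\in{\bf F}_4$, and with relations
$$s_{\lambda,\mu}^2=1,\qquad (s_{\lambda,\mu}\,s_{\lambda',\mu'})^3=1\quad(\lambda\neq\lambda').$$

\begin{lemma}\label{ZII}
We have $N_\Sigma\cong N_{12}$. The group $H_\Sigma$ has order $288$, and is generated by
$$(x,y)\mapsto(y,x)\quad\mbox{and}\quad(x,y)\mapsto(\lambda x+\mu,\ \lambda'y+\mu'),$$
where $\lambda,\lambda'\in{\bf F}_4^*$ and $\mu,\mu'\in{\bf F}_4$.
\end{lemma}
\begin{proof}
By (\ref{products}), the vector $r_O$ is orthogonal to the first four curves if and only if $O\cap L_\infty=\{P_1,P_2\}$. In that case each of the eight lines meets $O$, so $r_O$ is orthogonal to all of $\Sigma$. The four affine points of $O$ then form the graph of a permutation of ${\bf F}_4$. Of the 24 permutations, twelve are of the form $x\mapsto\lambda x+\mu$, and their graphs are lines. The other twelve are of the form $x\mapsto\lambda x^2+\mu$, and these give hyperovals $O_{\lambda,\mu}$. Two distinct ones have three common points if $\lambda\neq\lambda'$, and two if $\lambda=\lambda'$. The corresponding products in (\ref{products}) are 2 and 4. Proposition \ref{face} now gives $N_\Sigma\cong N_{12}$.

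The set $\Sigma$ has three curves in $\calA$ and nine in $\calB$, so $H_\Sigma\subset\PGL(3,{\bf F}_4)$. A projective transformation preserves $\Sigma$ if and only if it preserves $\{P_1,P_2\}$. This gives the stated generators.
\end{proof}

\begin{theorem}\label{MII}
Every Enriques surface $X$ of type {\rm MII} has
$$\Aut(X)\cong N_{12}\rtimes(({\bf Z}/2{\bf Z})^4\rtimes\mathfrak{S}_3).$$
For a suitable affine coordinate $u$ on ${\bf A}$, these surfaces correspond to the values $u\neq0$. Two values $u,u'$ give isomorphic surfaces if and only if $u^3=u'^3$.
\end{theorem}
\begin{proof}
By Lemma \ref{linear}, the group $\Aut_0(Z)$ contains $N_\Sigma$. It also contains the involutions $(x,y)\mapsto(x+\mu,y)$, since they fix the nodes coming from the lines $y=\mu'$. These involutions permute the other four nodes transitively, so those four nodes define a single point $\alpha\in B$. In the same way, the four nodes coming from the lines $y=\mu'$ define a single point $\beta\in B$.

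Let $\lambda\in{\bf F}_4\setminus{\bf F}_2$. The automorphism $(x,y)\mapsto(\lambda x,y)$ fixes both $\alpha$ and $\beta$. Its linear part on ${\bf A}$ is $\lambda^{-1}\neq1$, by Lemmas \ref{linear} and \ref{det}. Hence $\alpha=\beta$. Take this point as the origin of ${\bf A}$. Then $B=\{0\}$, and each $\varphi\in\Aut(Z)$ acts by $u\mapsto\chi(\varphi)u$. By Proposition \ref{face} and Lemma \ref{det}, the group $G$ consists of the multiplications by cube roots of unity. This proves the assertion on isomorphisms.

Since $G$ acts freely on ${\bf A}\setminus B$, we get
$$\Aut(X)=\Aut_0(Z)=N_\Sigma\rtimes\{\gamma\in H_\Sigma\mid\det\gamma=1\}.$$
By Lemma \ref{ZII}, the last factor is generated by the translations of ${\bf F}_4^2$, by $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ and by $(x,y)\mapsto(y,x)$. It is therefore $({\bf Z}/2{\bf Z})^4\rtimes\mathfrak{S}_3$.
\end{proof}

\begin{remark}
For type VII, the cover $Z$ has twelve nodes, and the classical and supersingular members all have automorphism group $\mathfrak{S}_5$ (\cite{KK2}, \cite{KKM}). By Theorem \ref{pencil} (iii) and (iv), we get $\Aut_0(Z)=\Aut(Z)$. So $G$ is trivial, and distinct members of this pencil are never isomorphic. Thus $G$ has order 2, 3 and 1 for the types MI, MII and VII. By \cite[Theorem 1.1]{Ko}, there are no other Enriques surfaces whose canonical cover has minimal resolution $Y$, so the list in the introduction is complete.
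\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} E.\ Bombieri and D.\ Mumford, Enriques' classification of surfaces in char.\ $p$, III, Invent.\ Math., 35 (1976), 197--232.

\bibitem{B} R.\ Borcherds, Automorphism groups of Lorentzian lattices, J.\ Algebra, 111 (1987), 133--153.

\bibitem{De} P.\ Deligne, Rel\`evement des surfaces $K3$ en caract\'eristique nulle, in ``Surfaces alg\'ebriques'', Lecture Notes in Math.\ 868, Springer, 1981, 58--79.

\bibitem{DK} I.\ Dolgachev and S.\ Kond\=o, A supersingular $K3$ surface in characteristic 2 and the Leech lattice, Int.\ Math.\ Res.\ Not., 2003 (2003), 1--23.

\bibitem{EHS} T.\ Ekedahl, J.\ M.\ E.\ Hyland and N.\ I.\ Shepherd-Barron, Moduli and periods of simply connected Enriques surfaces, arXiv:1210.0342.

\bibitem{KK1} T.\ Katsura and S.\ Kond\=o, A 1-dimensional family of Enriques surfaces in characteristic 2 covered by the supersingular $K3$ surface with Artin invariant 1, arXiv:1411.3079.

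\bibitem{KK2} T.\ Katsura and S.\ Kond\=o, On Enriques surfaces in characteristic 2 with a finite group of automorphisms, arXiv:1512.06923.

\bibitem{KKM} T.\ Katsura, S.\ Kond\=o and G.\ Martin, Classification of Enriques surfaces with finite automorphism group in characteristic 2, arXiv:1703.09609.

\bibitem{Ko} S.\ Kond\=o, Classification of Enriques surfaces covered by the supersingular $K3$ surface with Artin invariant 1 in characteristic 2, arXiv:1812.02020.

\bibitem{Ma} Y.\ Matsumoto, Canonical coverings of Enriques surfaces in characteristic 2, arXiv:1812.06914.

\bibitem{MO} S.\ Mukai and H.\ Ohashi, Finite groups of automorphisms of Enriques surfaces and the Mathieu group $M_{12}$, arXiv:1410.7535.

\bibitem{RS} A.\ N.\ Rudakov and I.\ R.\ Shafarevich, Inseparable morphisms of algebraic surfaces, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat., 40 (1976), 1269--1307.

\bibitem{S} S.\ Schr\"oer, Enriques surfaces with normal $K3$-like coverings, J.\ Math.\ Soc.\ Japan, 73 (2021), 433--496.

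\bibitem{V1} E.\ B.\ Vinberg, Hyperbolic reflection groups, Russian Math.\ Surveys, 40 (1985), 31--75.

\bibitem{V2} E.\ B.\ Vinberg, The two most algebraic $K3$ surfaces, Math.\ Ann., 265 (1983), 1--21.

\end{thebibliography}

\end{document}
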